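# Closed geodesics on compact Lorentzian manifolds exist generically, but not always

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every closed manifold of dimension at least three, a $C^1$-open and dense set of Lorentzian metrics has a closed spacelike geodesic. No symmetry, causality or completeness assumption is needed. The proof also shows that every closed Lorentzian manifold has a complete geodesic with bounded velocity. In the opposite direction, we construct in every dimension at least five a closed Lorentzian manifold in which no geodesic closes up, even as an unparametrized curve.

## 1. Introduction

Manifolds and metrics are smooth, and geodesics are nonconstant. Following [2], a geodesic $c$ is *closed* if $\dot c(T)=\dot c(0)$ in $TM$ for some $T>0$. It is *weakly closed* if $\dot c(T)=\mu\,\dot c(0)$ with $\mu\ne1$. Weakly closed geodesics are null and incomplete.

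Hu, Portaluri and Yang [11] developed index and instability theory for closed non-null semi-Riemannian geodesics. Behind such a theory lies the question of whether these geodesics exist. Every closed Riemannian manifold has a closed geodesic, by the Lyusternik–Fet theorem [12]. Burns and Matveev ask whether the same holds for Lorentzian manifolds [5, Question 9.1.1].

### Previous results

Every closed Lorentzian surface has a closed non-null geodesic (Suhr [16], after Galloway [9]). In higher dimensions, existence was known under additional hypotheses, such as:

- a regular covering with a compact Cauchy surface (Tipler [17]);
- a Killing field that is timelike somewhere (Flores–Javaloyes–Piccione [8]);
- homogeneity (Allout–Belkacem–Zeghib [2]) or local symmetry (Allout [1]).

On the negative side, Allout, Belkacem and Zeghib [2] constructed closed Lorentzian 3-manifolds without closed geodesics. These still contain infinitely many weakly closed geodesics. They obtained an example with neither kind in signature $(2,4)$, and Allout and Chaib [3] found a complete example in that signature. No Lorentzian example with neither kind was known.

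### New results

**Theorem 1.** *Let $M$ be a closed manifold of dimension $n\ge3$. Every Lorentzian metric on $M$ is a $C^1$-limit of Lorentzian metrics having an embedded, hyperbolic, closed spacelike geodesic. The Lorentzian metrics having a closed spacelike geodesic contain a $C^1$-open and dense set.*

**Theorem 2.** *Every closed Lorentzian manifold of dimension $n\geq 2$ has a complete spacelike or null geodesic whose velocity stays in a compact subset of $TM$.*

**Theorem 3.** *For every $n\ge5$ there is a closed, real-analytic, locally homogeneous Lorentzian $n$-manifold with no closed and no weakly closed geodesic.*

**Theorem 4.** *There is a closed, complete Lorentzian 5-manifold of constant curvature $-1$ whose closed geodesics are exactly its timelike geodesics.*

To our knowledge, Theorems 1 and 2 are the first existence results of this kind for arbitrary closed Lorentzian manifolds of dimension at least three. Theorem 3 answers the question of Burns and Matveev negatively under the weakest meaning of "closed". Theorem 4 shows that genericity is needed in Theorem 1 even for complete Einstein metrics. It also gives an example with only timelike closed geodesics, which [3, §1.2.4] lists as unknown.

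A closing lemma alone does not give Theorem 1. The unit tangent bundles are noncompact and have infinite volume, and in the Sol examples of [2] no non-null geodesic is recurrent. Moreover, the timelike analogue of Theorem 1 is false (Section 8).

The main point is topological. The bundle $\{g(v,v)=1\}$ has nonzero homology in codimension one. We show that, together with the symplectic structure, this forces a chain recurrent set on which the velocity grows at zero average rate.

We do not settle Theorem 3 in dimensions 3 and 4, or density in topologies finer than $C^1$. The metrics of Theorem 3 are incomplete, so the problem for complete metrics [3, Problem 1.2] also remains open.

## 2. Compactifying the spacelike geodesic flow

Let $(M,g)$ be a closed Lorentzian manifold of dimension $n\geq 2$, with connection $\nabla$ and geodesic spray $G$. Fix a Riemannian metric $h$, with norm $|\cdot|$ and unit sphere bundle $SM$. Let $\Pi\subset TM$ be the sum of the positive eigenspaces of $g$ relative to $h$. It is a smooth spacelike hyperplane field.

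Write nonzero vectors as $v=e^ux$ with $x\in SM$, and put $q(x)=g(x,x)$. The field $|v|^{-1}G$ is invariant under dilations, so
$$|v|^{-1}G=X+\beta\,\partial_u$$
for a vector field $X$ and a function $\beta$ on $SM$. Let $\varphi_s$ be the flow of $X$, and set
$$b(x,s)=\int_0^s\beta(\varphi_\sigma x)\,d\sigma .$$
The geodesic with initial velocity $e^ux$ has velocity $e^{u+b(x,s)}\varphi_sx$ after $h$-length $s$. Conservation of $g(v,v)$ gives $Xq=-2\beta q$.

Zero is a regular value of $q$. Therefore
$$D=\{(x,y)\in SM\times\mathbb R:\ q(x)=y^2\}$$
is a closed manifold of dimension $2n-1$. It carries the vector field $\hat X=X-\beta y\,\partial_y$, with flow
$$(x,y)\longmapsto(\varphi_sx,\ e^{-b(x,s)}y). \tag{1}$$
The hypersurface $\{y=0\}$ and the open set $U=\{y>0\}$ are invariant. The map $(x,y)\mapsto x/y$ identifies $U$ with $\{g(v,v)=1\}$, and $\hat X$ with $yG$.

Put $d=2n-2$. All homology has coefficients in $\mathbb Z/2$.

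**Lemma 2.1.** $H_d(U)\neq0$.

*Proof.* The fibres of $U\to M$ are one-sheeted hyperboloids. So $U$ deformation retracts onto the unit sphere bundle of $\Pi$, a closed manifold of dimension $n+(n-2)=d$. ∎

Let $\pi:TM\to M$ be the projection, and put $\lambda_v=g(v,d\pi\,\cdot)$ and $\omega=d\lambda$. Then $\omega$ is symplectic on $TM$, and $G$ is the Hamiltonian field of $\frac12g(v,v)$. Hence $\omega^{n-1}$ is a volume form on every hypersurface of $U$ transverse to the flow. It is preserved by the holonomy maps between such hypersurfaces.

**Lemma 2.2.** *Let $S\subset D$ be a closed hypersurface transverse to $\hat X$. Then $\Sigma=S\cap U$ is the interior of the compact manifold with boundary $\overline\Sigma=S\cap\{y\ge0\}$, and:*

*(a) $\Sigma$ has no compact component;*

*(b) every neighbourhood of a point of $\partial\overline\Sigma$ has infinite $\omega^{n-1}$-volume.*

*Proof.* Since $\hat X$ is tangent to $\{y=0\}$, the hypersurface $S$ is transverse to $\{y=0\}$. This gives the first assertion. Part (a) follows from Stokes' theorem, because $\omega^{n-1}$ is exact.

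By homogeneity, $\omega^n=e^{nu}du\wedge\Omega$ for a volume form $\Omega$ on $SM$. For $E=g(v,v)=e^{2u}q$ we have $dE\wedge\Omega=2E\,du\wedge\Omega$. Along $\{E=1\}$, where $e^u=1/y$, it follows that $\omega^n=\frac12y^{-n}dE\wedge\Omega$. Contracting with $G$ shows that, on $U$, the form $\omega^{n-1}$ is a nonzero constant multiple of
$$y^{-n}\iota_G\Omega=y^{-n-1}\iota_{\hat X}\Omega .$$
On $D$ we have $dq=2y\,dy$, so the pullback of $\Omega$ is $y$ times a smooth volume form. Thus $|\omega^{n-1}|$ is $y^{-n}$ times a smooth positive density on $\overline\Sigma$. This proves (b). ∎

## 3. A chain class with zero average growth

An *$\varepsilon$-chain* for a flow is a sequence of points $z_i$ and times $t_i\in[1,2]$ such that the time-$t_i$ image of $z_i$ lies within $\varepsilon$ of $z_{i+1}$.

We use the following facts about a smooth flow on a closed manifold. They are due to Conley [6]; for the smoothness of $L$, see [7, 10].

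- The chain recurrent set $R$ is compact and supports every invariant probability measure.
- $R$ is partitioned into compact, connected, invariant *chain classes*. For every $\varepsilon>0$, any two points of a class, equal or not, are joined by a nontrivial $\varepsilon$-chain inside that class.
- There is a smooth function $L$ whose derivative along the flow is positive outside $R$, and whose nonempty level sets in $R$ are exactly the chain classes.

We apply these facts to the flow (1) on $D$. Below, "measure" means invariant probability measure.

**Proposition 3.1.** *Some chain class in $D$ carries a measure $\mu$ with $\int\beta\,d\mu=0$.*

*Proof.* Suppose not. We will show that $H_d(U)=0$, contradicting Lemma 2.1.

**Step 1: a filtration.** Let $A_\pm$ be the set of values of $L$ on classes that carry a measure with $\pm\int\beta\,d\mu\ge0$. Both sets are compact, by weak compactness of measures. Their union is $L(R)$. They are disjoint, since otherwise a convex combination of two measures on one class would have mean zero.

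We can therefore choose $a_0<\dots<a_m$ outside $L(R)$, with $a_0<\min L$ and $a_m>\max L$, so that each interval $[a_{i-1},a_i]$ misses $A_-$ or misses $A_+$. Put
$$U_i=U\cap\{L\le a_i\},\qquad N_i=U\cap\{a_{i-1}\le L\le a_i\},\qquad \Sigma_i=U\cap\{L=a_i\}.$$
Lemma 2.2 applies to each $\Sigma_i$. Since $U_0=\emptyset$ and $U_m=U$, it suffices to prove that each group
$$H_d(U_i,U_{i-1})\cong H_d(N_i,\Sigma_{i-1})$$
vanishes.

The function $y$ is bounded above. So, by (1), along any orbit in $U$ the integral $\int_0^T\beta$ is bounded below and $\int_{-T}^0\beta$ is bounded above as $T\to\infty$.

If a forward half-orbit stays in $N_i$, a limit of its time averages is therefore a measure on $L^{-1}[a_{i-1},a_i]$ with $\int\beta\,d\mu\ge0$. Some ergodic component has the same property, and it lives on a single chain class. Hence $[a_{i-1},a_i]$ meets $A_+$. Likewise, if a backward half-orbit stays in $N_i$, then $[a_{i-1},a_i]$ meets $A_-$.

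**Step 2: the interval misses $A_-$.** Every backward orbit in $N_i$ reaches $\Sigma_{i-1}$. The hitting time is continuous by transversality. So $N_i$ deformation retracts onto $\Sigma_{i-1}$, and the relative homology vanishes.

**Step 3: the interval misses $A_+$.** Now the forward flow deformation retracts $N_i$ onto $\Sigma_i$. On $\Sigma_{i-1}$ the retraction is a volume-preserving open embedding $\iota:\Sigma_{i-1}\to\Sigma_i$. Let $W=\Sigma_i\setminus\iota(\Sigma_{i-1})$, a closed subset of $\Sigma_i$. By the five lemma,
$$H_d(N_i,\Sigma_{i-1})\cong H_d(\Sigma_i,\Sigma_i\setminus W).$$
As $\Sigma_i$ is a $d$-manifold, this is the group of compactly supported, locally constant functions $W\to\mathbb Z/2$ [4, Theorem VI.7.8]. We must show that every compact, relatively open subset $W_0\subset W$ is empty.

Choose an open set $O\supset W_0$ with compact closure in $\Sigma_i$ and with $\overline O\cap W=W_0$. Then $O'=\iota^{-1}(O)$ has finite volume. Its frontier in $\Sigma_{i-1}$ lies in the compact set $\iota^{-1}(\partial O)$.

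A thin open collar of $\partial\overline\Sigma_{i-1}$ in $\Sigma_{i-1}$ misses this frontier. Each component of the collar is thus contained in $O'$ or disjoint from it. By Lemma 2.2(b) each component has infinite volume, so it is disjoint from $O'$. Hence $O'$ has compact closure in $\Sigma_{i-1}$.

It follows that $W_0=O\setminus\iota(\overline{O'})$ is open in $\Sigma_i$. Since $W_0$ is also compact, Lemma 2.2(a) gives $W_0=\emptyset$. ∎

## 4. Periodic chains of almost unit vectors

A *$\delta$-cycle* is a periodic sequence $(x_i,u_i,t_i)\in SM\times\mathbb R\times[1,2]$ such that, with $b_i=b(x_i,t_i)$,
$$\operatorname{dist}(\varphi_{t_i}x_i,x_{i+1})\le\delta,\qquad |u_{i+1}-u_i-b_i|\le\delta,\qquad |q(x_i)-e^{-2u_i}|\le\delta. \tag{2}$$
It represents the vectors $e^{u_i}x_i$. We call $u_i$ the *height*.

**Proposition 4.1.** *There is a $\delta$-cycle for every $\delta\in(0,1)$.*

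*Proof.* Let $Q$ and $\mu$ be the class and measure given by Proposition 3.1.

**Case 1: $Q\subset\{y=0\}$.** Regard $Q$ as a subset of $SM$. For each positive integer $N$, the function $b(\cdot,N)$ has $\mu$-mean zero. Since $Q$ is connected, this function vanishes at some $x\in Q$.

Follow $x$ for $N$ unit steps, then return to $x$ by a $\delta$-chain in $Q$. The number of return steps can be bounded independently of $N$: use fixed $\delta/2$-chains between the points of a finite $\delta/2$-net of $Q$. Thus the sum of the $b_i$ over one period is bounded independently of $N$.

For large $N$, the average $\bar b$ of the $b_i$ satisfies $|\bar b|\le\delta$. Define periodic heights by $u_{i+1}=u_i+b_i-\bar b$. Since $q(x_i)=0$, adding a large constant to all heights gives (2).

**Case 2: $Q$ contains a point $(x_0,y_0)$ with $y_0\neq0$.** Fix the following constants:

- $B=2\max|\beta|+1$;
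- an integer $J$ such that any $J$ points of $SM$ include two within distance $\delta/2$;
- $u_*\ge-\log|y_0|$ with $e^{-2u_*}\le\delta$, and $u^*=u_*+JB$.

Take a periodic $\varepsilon$-chain $(x_i,y_i)$ through $(x_0,y_0)$, and put $r_i=-\log|y_i|\in\mathbb R\cup\{+\infty\}$. By (1), if $\varepsilon\le\delta/2$ is small enough, then
$$|r_{i+1}-r_i-b_i|\le\delta/2\quad\text{whenever }\min(r_i,r_{i+1})\le u^*. \tag{3}$$
At such steps $|r_{i+1}-r_i|\le B$.

The last condition in (2) holds if $u_i=r_i$. It also holds if both $u_i$ and $r_i$ are at least $u_*$.

Consider the maximal blocks of consecutive indices with $r_i>u_*$. They are finite because $r_0\le u_*$. We set $u_i=r_i$, except on blocks where some $r_i$ exceeds $u^*$. Each of those blocks is modified as follows.

Before it first exceeds $u^*$, the sequence $r_i$ visits in order the intervals $(u_*+(l-1)B,\ u_*+lB]$ for $1\le l\le J$. So this initial part of the block contains indices $j<k$ with
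$$P:=r_k-r_j>0,\qquad \operatorname{dist}(x_j,x_k)\le\delta/2 .$$
Likewise, after the last index with $r_i>u^*$, the block contains $j'<k'$ with
$$P':=r_{j'}-r_{k'}>0,\qquad \operatorname{dist}(x_{j'},x_{k'})\le\delta/2 .$$
Put $I=b_k+\dots+b_{j'-1}$. For large $m$, choose an integer $m'\geq0$ and a real number $\tilde P$ with
$$r_k+m\tilde P+I=r_{j'}+m'P',\qquad |\tilde P-P|\le P'/m .$$
Replace $x_j,\dots,x_{k'-1}$ by the following three strings, each point keeping its time $t_i$.

1. Take $m+1$ copies of $x_j,\dots,x_{k-1}$, with heights $r_i+l\tilde P$ on copy $l=0,\dots,m$.
2. Take $x_k,\dots,x_{j'-1}$, with $u_k=r_k+m\tilde P$ and $u_{i+1}=u_i+b_i$.
3. Take $m'+1$ copies of $x_{j'},\dots,x_{k'-1}$, with heights $r_i+lP'$ on copy $l=m',\dots,0$.

All jumps in $SM$ are at most $\varepsilon+\delta/2$. By (3), all height errors are at most $\delta/2+P'/m$. For large $m$, all heights in the block are at least $u_*$. Hence (2) holds. ∎

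**Proof of Theorem 2.** Take $\delta$-cycles with $\delta\to0$, indexed so that $u_0$ is the largest height. Along a subsequence $x_0\to x$, and $q(x)\ge0$ by (2).

For fixed $i\in\mathbb Z$, let $s_i$ be the signed time from index $0$ to index $i$. Uniform continuity gives
$$b(x_0,s_i)=u_i-u_0+o(1)\le o(1).$$
Consecutive $s_i$ differ by between 1 and 2, so $b(x,s)\le2\max|\beta|$ for all $s\in\mathbb R$. The geodesic with initial velocity $x$ therefore has bounded velocity. Its affine parameter $\int e^{-b(x,s)}ds$ diverges in both directions, so it is complete. ∎

## 5. From chains to unit speed curves

Smoothing the jumps of a $\delta$-cycle gives a closed curve that is almost geodesic. We need it to have exactly unit speed. Reparametrization does not suffice, because near the null cone it can create large acceleration. Instead we borrow Nash's device [13] of first making the curve strictly short and then adding a normal oscillation.

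Write $g_\eta=g-\eta h$, which is Lorentzian for small $\eta$.

**Proposition 5.1.** *Let $n\ge3$ and $\varepsilon>0$. There are an arbitrarily small $\eta>0$ and a smooth closed curve $c$ with*
$$g_\eta(\dot c,\dot c)=1,\qquad |\nabla_{\dot c}\dot c|<\varepsilon|\dot c|^2 .$$

*Proof.* Take a $\delta$-cycle. We treat each step in its own time variable $\tau$. In that variable all data depend smoothly on finitely many parameters, which range over a compact set. Consequently the constants in $O(\cdot)$, and the constant $\kappa>0$ below, do not depend on the cycle or the step.

**Step 1: joining the segments.** Let $\gamma_i:[0,T_i]\to M$ be the geodesic with initial velocity $x_i$ and $h$-length $t_i$. The $T_i$ lie in a fixed interval $[T_-,T_+]\subset(0,\infty)$.

Let $\tilde\gamma_i$ be the geodesic with velocity $e^{u_{i+1}-u_i}x_{i+1}$ at time $T_i$. By (2), for small $\delta$ it is defined on $[0,T_i]$ and is $O(\delta)$-close to $\gamma_i$ in $C^4$. Interpolating with a fixed cutoff and the exponential map of $h$, we get a curve $\sigma_i$ that equals $\gamma_i$ on $[0,T_i/2]$, equals $\tilde\gamma_i$ near $T_i$, and is $O(\delta)$-close to $\gamma_i$ in $C^4$.

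**Step 2: imposing the speed.** For $v\ne0$, let $\nu(v)$ be the $h$-unit vector in the direction $h$-dual to $g(v,\cdot)$. It depends only on the ray of $v$, and $g(v,\nu(v))\ge\kappa|v|$.

Since $\dim\Pi\ge2$, there is a $g$-unit vector in $\Pi$ that is $g$-orthogonal to $x_i$. Extend it to a parallel field $Z_i$ along $\gamma_i$. Put $W_i=wZ_i$, where $w$ is a fixed smooth function supported in $(0,T_-/2)$. The index form of $W_i$ is
$$\mathcal I(W_i)=\int(\dot w^2-K_iw^2)\,d\tau,$$
where the curvature terms $K_i$ are uniformly bounded. Choose $w\ne0$ with support so short that $\mathcal I(W_i)\ge\kappa$ in all cases.

For small $a\ge0$, consider
$$c_i(\tau)=\exp^g_{\sigma_i(\tau)}\big(aW_i(\tau)+z(\tau)\,\nu(\dot\sigma_i(\tau))\big),$$
where the function $z$ is to satisfy
$$g_\eta(\dot c_i,\dot c_i)=e^{-2u_i},\qquad z(0)=0. \tag{4}$$

Define the *model equation* by replacing $\sigma_i$ with $\gamma_i$ and $e^{-2u_i}$ with $q(x_i)$. By (2), it differs from (4) by $O(\delta)$. At $a=\eta=0$ the model is solved by $z=0$, and the derivative of its left side with respect to $\dot z$ is $2g(\dot\gamma_i,\nu)>0$.

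By the implicit function theorem, both equations are regular first-order ODEs for small $(z,\dot z)$. For small $a,\eta,\delta$, the solution $z$ of (4) exists on $[0,T_i]$ and is $O(a+\eta+\delta)$ in $C^2$. It differs by $O(\delta)$ from the model solution $z^0(\tau;a,\eta)$.

**Step 3: reaching the endpoint.** Differentiate the model equation at $a=\eta=0$, writing subscripts for partial derivatives. Since $\gamma_i$ is a geodesic and $g(W_i,\dot\gamma_i)=0$, we get
$$2\frac d{d\tau}\big(z^0_\eta\,g(\nu,\dot\gamma_i)\big)=|\dot\gamma_i|^2,\qquad \frac d{d\tau}\big(z^0_a\,g(\nu,\dot\gamma_i)\big)=0 .$$
Thus $z^0_\eta(T_i)>0$ and $z^0_a\equiv0$.

At $\eta=0$ the energy of the model curve does not depend on $a$. The second variation formula, with its boundary term, gives
$$0=\mathcal I(W_i)+z^0_{aa}(T_i)\,g(\nu,\dot\gamma_i)(T_i).$$
After decreasing $\kappa$, we conclude that for small parameters
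$$z(T_i)\big|_{a=0}\ge\kappa\eta-O(\delta),\qquad z(T_i)\big|_{a=a_0}\le-\kappa a_0^2+O(\eta+\delta).$$
Choose $a_0$ small, then $\eta\ll a_0^2$, then $\delta\ll\eta$. By the intermediate value theorem, for each $i$ there is an $a\in(0,a_0)$ with $z(T_i)=0$. Use this value on step $i$.

**Step 4: gluing.** Introduce a common time $t$ by $d\tau=e^{u_i}dt$ on step $i$. The $\sigma_i$ then form a smooth closed curve, and (4) becomes $g_\eta(\dot c,\dot c)=1$.

Near a junction the fields $W_i$ vanish. So the functions $z$ on the two sides solve the same ODE in $t$, and both vanish at the junction. They use the same small root $\dot z$, because adjacent time scales have bounded ratio. By uniqueness, the $c_i$ form a smooth closed curve $c$.

In the variable $\tau$, the curve $c_i$ is $O(a_0)$-close in $C^2$ to the geodesic $\gamma_i$. Hence $|\nabla_{\dot c}\dot c|\le O(a_0)|\dot c|^2$. This inequality is invariant under linear changes of time, so a small enough $a_0$ proves the proposition. ∎

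## 6. Proof of Theorem 1

We perturb the metric in a thin tube; compare Rifford's Riemannian closing lemma [15]. We use one elementary estimate. Suppose a smooth function $f$ vanishes on an embedded circle $c$. If we cut $f$ off at distance $\rho$ from $c$, its $C^1$-norm becomes at most
$$C\max_c|df|+o(1)\qquad(\rho\to0), \tag{5}$$
with $C$ independent of $c$ and $f$.

**Creating a closed geodesic.** Take $\eta<\varepsilon$ and $c$ from Proposition 5.1. Since $n\ge3$, an arbitrarily $C^\infty$-small perturbation makes $c$ embedded. The perturbed curve is still $g_\eta$-spacelike, so we can reparametrize it to unit speed. The strict acceleration bound persists if the perturbation is small enough.

Let $A$ be the acceleration of $c$ for $g_\eta$. Then $|A|=O(\varepsilon)|\dot c|^2$ and $g_\eta(A,\dot c)=0$. We can therefore choose a function $f$ that vanishes on $c$ and satisfies
$$df=2\,g_\eta(A,\cdot)/|\dot c|^2\quad\text{along }c .$$
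By (5), we may assume $\|f\|_{C^1}=O(\varepsilon)$.

For $g'=g_\eta+fh$, the Euler–Lagrange equation along $c$ reads
$$g_\eta(A,\cdot)-\tfrac12|\dot c|^2\,df=0,$$
which holds. So $c$ is a closed unit spacelike geodesic of $g'$, and $\|g'-g\|_{C^1}=O(\varepsilon)$.

**Making it hyperbolic.** We shift the Jacobi operator by a large parameter, as in [11, §4]. For small vectors $\xi$ normal to $c$, put $f_1(\exp\xi)=\Lambda\,g'(\xi,\xi)$. This function vanishes to second order on $c$. By (5), for any fixed $\Lambda$ it can be cut off to have arbitrarily small $C^1$-norm.

The curve $c$ remains a geodesic of $g''=(1+f_1)g'$. Its second variation on normal fields gains the term $\Lambda\int g'(Y,Y)$. The normal Jacobi equation becomes
$$\nabla_t^2Y+\mathcal R(t)Y=\Lambda Y,$$
where $\nabla_t$ and the curvature operator $\mathcal R$ are those of $g'$.

Let $\ell$ be the period of $c$. Suppose a complex solution satisfies $Y(t+\ell)=\zeta Y(t)$ with $|\zeta|=1$. Take the Hermitian $h$-product with $Y$ and integrate by parts over one period. This gives
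$$\Lambda\int|Y|^2\le-\int|\nabla_tY|^2+C_1\int\big(|\nabla_tY||Y|+|Y|^2\big)\le C_2\int|Y|^2,$$
with $C_1,C_2$ independent of $\Lambda$. For $\Lambda>C_2$ we get $Y=0$. So the linearized Poincaré map has no eigenvalue on the unit circle. This proves the first assertion of Theorem 1.

**Persistence.** For $g''$, the geodesic $c$ is a hyperbolic periodic orbit of $X$ in $\{q>0\}\subset SM$. Its return map has an isolated fixed point of index $\pm1$.

A $C^1$-small change of the metric changes $X$ by a $C^0$-small amount. By Gronwall's inequality, it also changes the return map by a $C^0$-small amount. A fixed point therefore persists, and its orbit still lies in $\{q>0\}$. A spacelike geodesic whose direction is periodic is closed, because $g(\dot c,\dot c)$ is a nonzero constant.

Thus a $C^1$-neighbourhood of $g''$ consists of metrics with a closed spacelike geodesic. ∎

## 7. Proof of Theorem 3

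This section is independent of the preceding ones. The construction starts from the Sol metric of [2]. We replace its single hyperbolic monodromy by a rank-two group of units, which lets us make the remaining null geodesics wind irrationally.

### The manifold

Let $k=n-2\ge3$. Choose a totally real number field $K$ of degree $k$ whose only proper subfield is $\mathbb Q$. For $k=3$, take $\mathbb Q(\cos\frac{2\pi}7)$.

For general $k$, take a monic $F\in\mathbb Z[X]$ of degree $k$ whose reductions modulo finitely many primes force Galois group $S_k$. Let $N$ be a large multiple of these primes. Then $\prod_{j=1}^k(X-jN)+F(X)-X^k$ has the same reductions and $k$ real roots. Any root generates a suitable field.

Let $\sigma_0,\dots,\sigma_{k-1}$ be the real embeddings of $K$. Let $\mathcal O\subset\mathbb R^k$ be the lattice formed by its ring of integers. By Dirichlet's unit theorem, there are multiplicatively independent, totally positive units $\epsilon_1,\epsilon_2$ with $\sigma_0(\epsilon_1)>1$ and $\sigma_j(\epsilon_1)<1$ for $j\ge1$. Define linear forms on $\mathbb R^2$ by
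$$\chi_j(t)=t_1\log\sigma_j(\epsilon_1)+t_2\log\sigma_j(\epsilon_2).$$
Choose an irrational $\theta$ so small that $\chi_0(1,\theta)>0$ and $\chi_j(1,\theta)<0$ for $j\ge1$. Use the coordinates
$$r=\chi_0(t),\qquad s=t_2-\theta t_1 .$$
Then $\chi_j=-a_jr+b_js$ with $a_j>0$ for $j\ge1$.

For every nonzero $m\in\mathbb Z^2$ we have
$$r(m)\ne0,\qquad s(m)\ne0,\qquad \chi_j(m)\ne\chi_0(m)\quad(j\ge1). \tag{6}$$
The first holds because the units are independent, and the second because $\theta$ is irrational. If the third failed, $\epsilon_1^{m_1}\epsilon_2^{m_2}$ would lie in the proper subfield $\{\sigma_j=\sigma_0\}=\mathbb Q$. It would be a positive rational unit, hence $1$, forcing $m=0$.

The group $\Gamma=\mathbb Z^2\ltimes\mathcal O$ acts on $\mathbb R^2\times\mathbb R^k$ by
$$(m,v)\cdot(t,x)=\big(t+m,\ (e^{-\chi_j(m)}x_j+v_j)_j\big).$$
The quotient $M$ is a $k$-torus bundle over the 2-torus, so it is a closed $n$-manifold. The Lorentzian metric
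$$g=2e^{r}\,dr\,dx_0+ds^2+\sum_{j\ge1}e^{2\chi_j}dx_j^2$$
is invariant under the transitive group $\mathbb R^2\ltimes\mathbb R^k$, acting by the same formula. It descends to an analytic, locally homogeneous metric on $M$.

### Its geodesics

The Hamiltonian is
$$H=e^{-r}p_rp_0+\tfrac12p_s^2+\tfrac12\sum_{j\ge1}e^{-2\chi_j}p_j^2 .$$
The momenta $p_0,\dots,p_{k-1}$ are constant, and
$$\dot r=e^{-r}p_0,\qquad \dot s=p_s,\qquad \dot x_0=e^{-r}p_r,\qquad \dot x_j=e^{-2\chi_j}p_j\quad(j\geq1),$$
$$\dot p_r=e^{-r}p_rp_0-\sum_{j\ge1}a_je^{-2\chi_j}p_j^2,\qquad \dot p_s=\sum_{j\ge1}b_je^{-2\chi_j}p_j^2 .$$

Suppose a geodesic of $M$ is closed or weakly closed. A lift $c$ then satisfies $\dot c(T)=\mu\,(m,v)_*\dot c(0)$ for some $T>0$, $\mu\ne0$ and $(m,v)\in\Gamma$. In terms of momenta,
$$p_r(T)=\mu p_r(0),\qquad p_s(T)=\mu p_s(0),\qquad p_j=\mu e^{\chi_j(m)}p_j\quad(0\le j<k). \tag{7}$$

**Case $p_0\ne0$.** Then $r$ is strictly monotone, so $m\ne0$. By (7), $\mu=e^{-\chi_0(m)}\neq1$. By (6) and (7), $p_j=0$ for all $j\ge1$. So $p_s$ is constant, and (7) forces $p_s=0$. Then $s$ is constant along $c$, so $s(m)=0$. This contradicts (6).

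**Case $p_0=0$.** Then $r$ is constant, so $m=0$ by (6).

If some $p_j\neq 0$, then (7) gives $\mu=1$ and $p_r(T)=p_r(0)$. But $\dot p_r<0$, a contradiction.

So all $p_j$ vanish, and $p_r,p_s$ are constant. Since $m=0$, we have $p_s=0$. The geodesic thus moves at constant nonzero speed in the direction $x_0$, and $v=(v_0,0,\dots,0)$ with $v_0\ne0$. This is impossible, since a nonzero element of $K$ has no zero conjugate. ∎

The metric is incomplete, because $\frac d{dt}e^r=p_0$ along geodesics.

## 8. Proof of Theorem 4, and the timelike case

**Proof of Theorem 4.** Give $\mathbb C^3$ the Hermitian form $\langle z,z\rangle=|z_1|^2+|z_2|^2-|z_3|^2$. The quadric $\mathcal H=\{\langle z,z\rangle=-1\}$, with the metric $\operatorname{Re}\langle\cdot,\cdot\rangle$, is anti-de Sitter 5-space. The group $SU(2,1)$ acts on it transitively, by isometries, with compact stabilizers.

We use the classical arithmetic lattices of the second type (see, for example, [14]). These are cocompact lattices $\Gamma\subset SU(2,1)$ contained in a division subring of $M_3(\mathbb C)$, namely a division algebra of degree three over an imaginary quadratic field.

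We claim that no $\gamma\in\Gamma\setminus\{1\}$ has a real eigenvalue. The matrices $\gamma-1$ and $\gamma+1$ are nonzero, the latter because $\det\gamma=1$. They lie in the division ring, so they are invertible, and $\pm1$ are not eigenvalues. If some other real number $\mu$ were an eigenvalue, invariance of the form would make $1/\mu$ an eigenvalue too. The third eigenvalue would then be $1$. This proves the claim.

In particular $\Gamma$ acts freely, and $\Gamma\backslash\mathcal H$ is a closed, complete Lorentzian manifold. Its timelike geodesics are closed, since they already are in $\mathcal H$.

Unit spacelike geodesics of $\mathcal H$ have the form $e^tw_++e^{-t}w_-$, and null geodesics have the form $z+tw$. Both kinds are injective. If one of them closed up in the quotient, even weakly, some $\gamma\ne1$ would map $w_+$, respectively $w$, to a real multiple of itself. This contradicts the claim. ∎

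**Theorem 1 fails for timelike geodesics.** On the mapping torus of a hyperbolic matrix in $SL_2(\mathbb Z)$ with positive eigenvalues, take
$$g=dr^2+e^{2r}dx^2-e^{-2r}dy^2,$$
where $x,y$ are eigencoordinates. The form $dr$ is globally defined, and
$$\nabla dr=e^{2r}dx^2+e^{-2r}dy^2$$
is positive on every nonzero causal vector. This positivity is a $C^1$-open condition on the metric. It makes $dr(\dot c)$ strictly increasing along every causal geodesic, so no nearby metric has a closed causal geodesic. Products with flat tori give the same conclusion in every dimension $n\ge3$.
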